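\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Polynomially Many Exceptions in a Theorem of Erd\H{o}s, S\'ark\"ozy and S\'os}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a coloring of $[N]$, call an even number {\em exceptional} if it is not the sum of two distinct integers of the same color. Confirming a conjecture of Roth, Erd\H{o}s, S\'ark\"ozy and S\'os proved that a $k$-coloring has $O(N^{1-2^{-k-1}})$ exceptional numbers, while their constructions have only logarithmically many. We show that the truth is a power of $N$ as soon as $k$ is at least some fixed iterate of the logarithm of $N$. Moreover, $O(\log^* N)$ colors allow $N^{\Omega(1/(\log^* N)^2)}$ exceptional numbers. Whether a bounded number of colors allows a fixed power of $N$ remains open.
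\end{abstract}

\section{Introduction}\label{sec:intro}

Arithmetic Ramsey theory studies the additive patterns that survive when the integers are split into a few color classes. One of its simplest questions asks which integers are {\em monochromatic sums}, that is, sums of two distinct integers of the same color. Coloring by parity shows that all the odd numbers may be missed. Roth conjectured that in every finite coloring the monochromatic sums have density at least some absolute constant. Erd\H{o}s, S\'ark\"ozy and S\'os \cite{ESS} proved this in a strong form, by showing that almost every even number is a monochromatic sum.

Their theorem leaves the question of how many even numbers can be missed. Given a coloring of $[N]=\{1,\ldots,N\}$, call an even number in $[N]$ {\em exceptional} if it is not a monochromatic sum, and let $E(N,k)$ be the largest number of exceptional numbers in a coloring with at most $k$ colors. It is shown in \cite{ESS} that for every fixed $k$
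\begin{equation}\label{eq:ess}
\Omega(\log N)\leq E(N,k)\leq O\big(N^{1-2^{-k-1}}\big) \qquad (k\geq 2)\;,
\end{equation}
and that the lower bound is the truth when $k=2$. The proof of the upper bound continues to give $o(N)$ when $k$ is as large as a small multiple of $\log\log N$. One would like to know, in this range of $k$, whether $E(N,k)$ behaves like a logarithm or like a power of $N$.

The difficulty is best seen in terms of graphs. The numbers in a set $S$ can all be made exceptional precisely when the graph joining distinct $u,v$ with $u+v\in S$ is $k$-colorable. If $S$ is lacunary then boundedly many colors suffice (see \cite[Lemma 6.3]{BPR}), but such an $S$ has logarithmic size. The natural candidates of polynomial size, such as sets defined by restricting digits, contain Hilbert cubes of dimension $\Omega(\log N)$. A large cube in $S$ creates a large clique in the graph, and this is the obstruction behind the upper bound in (\ref{eq:ess}).

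Our main result shows that there are nevertheless sets of polynomial size for which the chromatic number grows extremely slowly. All logarithms are base $2$. We set $\log^{(0)}x=x$ and $\log^{(j+1)}x=\max\{1,\log(\log^{(j)}x)\}$, and we write $\log^*x$ for the least $j$ with $\log^{(j)}x\leq 1$.

\begin{theorem}\label{thm:main}
For every $j\geq 1$ and every $N\geq 2^{29j^2}$ there is a coloring of $[N]$ with at most $17j+108\log^{(j)}N$ colors which has at least $N^{1/(58j^2)}$ exceptional numbers.
\end{theorem}

Applying the theorem with $j+1$ in place of $j$, and then with $j=\log^*N$, gives the following.

\begin{corollary}\label{cor:main}
For every $j\geq 1$ there is $c_j>0$ so that for all large enough $N$
$$
E\big(N,\log^{(j)}N\big)\geq N^{c_j}\;.
$$
Furthermore, $E(N,17\log^*N+108)\geq N^{1/(58(\log^*N)^2)}$ for all large enough $N$.
\end{corollary}

This answers the above question whenever $k$ is at least some fixed iterate of the logarithm. It does not answer it when $k$ is fixed and $N\to\infty$. For a fixed $k\geq 125$, taking $j=\lfloor k/125\rfloor$ gives $E(N,k)\geq N^{1/(58j^2)}$ only when $2^{29j^2}\leq N$ and $\log^*N\leq j$. Thus a subpolynomial upper bound, if there is one, cannot take effect before $N$ is a tower of height $\Omega(k)$.

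\begin{problem}\label{prob:fixed}
Are there constants $k$ and $c>0$ such that $E(N,k)\geq N^c$ for all large enough $N$?
\end{problem}

Colorings with a growing number of colors have been considered before at the other end of the scale. Green \cite[Problem 25]{Green} asks how large $k$ can be if the monochromatic sums are always to number at least $N/10$. More recently, Ko\'sciuszko \cite{K} revisited Roth's problem and introduced a variant to which the argument of \cite{ESS} does not apply.

The proof of Theorem \ref{thm:main} places a $5$-adic Cantor set on the moment curve. Every vector then has a depth, which measures how close it is to this set. The main point is that a vector determines not only its own depth, but also the depths of the next vertices along any long enough path that moves towards the set. We prove this with annihilating polynomials, as in Prony's method \cite{Prony} for recovering a sparse measure from its moments. This reduces the problem to coloring the shift graphs of Erd\H{o}s and Hajnal \cite{EH}.

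\section{Proofs}\label{sec:proofs}

The first subsection gives a simple coloring with $O(\log N)$ colors, which shows where the colors are spent. The second, which is formally independent of the first, proves Theorem \ref{thm:main}. In both we use the set
$$
A=\Big\{\sum_{i=0}^{n-1}\varepsilon_i5^i~:~\varepsilon_i\in\{0,1\}\Big\}\;,\qquad |A|=2^n\;.
$$

\subsection{A logarithmic number of colors}

We claim that $E(5^n,3n+3)\geq 2^n-1$. Write a positive integer $u$ in base $5$, and call a digit {\em bad} if it is not $0$ or $1$. If $u$ has a bad digit in one of the positions $0,\ldots,n-1$, color $u$ by the lowest such position together with the digit there. Otherwise $u\equiv b \pmod{5^n}$ for a unique $b\in A$, and we color $u$ by the sign of $u-b$.

Suppose that $u+v=2a$ with $a\in A$ and $u\neq v$, and let $5^i$ be the largest power of $5$ dividing $u-a=a-v$. If $i\geq n$ then $u$ and $v$ are colored by opposite signs. If $i<n$ then $u,a,v$ have the same digits below position $i$, and three distinct digits in position $i$. The digit of $a$ is not bad, so one of $u,v$ has its lowest bad digit in position $i$, and the other cannot have the same color. Hence $2a$ is exceptional for every nonzero $a\in A$.

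When both $u$ and $v$ have a bad digit in position $i$, these digits already tell them apart. The position is needed only when one of them, say $v$, has no bad digit there. The lowest bad digit of $v$ may then be in any later position, and $u$ carries too little information to predict which. The higher moments used below supply this information.

\subsection{Proof of Theorem \ref{thm:main}}

Fix $j,n\geq 1$ and set $D=2j-1$. For $a\in A$ let $\delta_a=(a,a^2,\ldots,a^D)$. Let $G$ be the graph on $\Z^D$ in which distinct $u,v$ are adjacent if $u+v=2\delta_a$ for some $a\in A$. Most of the proof is devoted to showing that
\begin{equation}\label{eq:chi}
\chi(G)\leq 9\big(j+12\log^{(j-1)}(n+1)\big)\;.
\end{equation}
We then transfer this coloring to $[N]$.

We identify $u\in\Z^D$ with the linear functional on the polynomials in $\mathbb{Q}[t]$ of degree at most $D$ given by $u(1)=1$ and $u(t^r)=u_r$ for $1\leq r\leq D$. Then $\delta_a(f)=f(a)$. If $u+v=2\delta_a$ as vectors, then $u(f)+v(f)=2f(a)$ for every such polynomial $f$.

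A {\em node} of depth $i$, where $0\leq i\leq n$, is a residue class $B=b+5^i\Z$ with $b\in A$ and $b<5^i$. If $i<n$ then $B$ has the two {\em children} $B^\varepsilon=b+\varepsilon5^i+5^{i+1}\Z$, where $\varepsilon\in\{0,1\}$. The nodes thus form a binary tree with root $\Z$. Put $t_B=(t-b)/5^i$, and say that $u\in\Z^D$ is {\em integral on $B$} if
$$
u(t_B^{\,r})\in\Z\qquad\text{for all } 0\leq r\leq D\;.
$$
Every $u$ is integral on the root, and $\delta_a$ is integral on every node containing $a$. Since $t_B=\varepsilon+5t_{B^\varepsilon}$, we have
\begin{equation}\label{eq:child}
u \text{ is integral on } B^\varepsilon \quad\Longrightarrow\quad u \text{ is integral on } B \text{ and } u(t_B)\equiv\varepsilon \pmod 5\;.
\end{equation}
In particular $u$ is integral on at most one child of each node, so the nodes on which $u$ is integral form a path starting at the root. Let $B(u)$ be the last node of this path, and let $\ell(u)$ be its depth.

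We next divide the edges of $G$ into two kinds. Suppose $u+v=2\delta_a$ with $u\neq v$. On a node containing $a$, the vector $u$ is integral if and only if $v$ is. Let $B$ be the deepest node containing $a$ on which they are integral. If $B$ is a leaf then $B(u)=B(v)=B$. Otherwise $a\in B^\alpha$ for some $\alpha\in\{0,1\}$, and neither $u$ nor $v$ is integral on $B^\alpha$. They are also not both integral on $B^{1-\alpha}$, since by (\ref{eq:child}) this would give $2(1-\alpha)\equiv 2\alpha\pmod 5$. So exactly one of the following holds.
\begin{itemize}
\item We have $B(u)=B(v)=B$. In this case we call the edge {\em flat}.
\item After possibly exchanging $u$ and $v$, we have
\begin{equation}\label{eq:arc}
B(u)=B\;,\qquad a\in B^\alpha\;,\qquad B(v)\subseteq B^{1-\alpha}\;.
\end{equation}
In this case we call the edge an {\em arc} and write $u\to v$.
\end{itemize}
For an arc $u\to v$ we have $\ell(u)<\ell(v)$, and by (\ref{eq:child})
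\begin{equation}\label{eq:digit}
u(t_B)=2\delta_a(t_B)-v(t_B)\equiv 3\alpha-1 \pmod 5\;.
\end{equation}

\begin{lemma}\label{lem:flat}
There is a $9$-coloring of $\Z^D$ with no monochromatic flat edge.
\end{lemma}

\begin{proof}
The group $\Gamma=(\Z[1/5]/\Z)^D$ has no element of order $2$. Hence there is a map $\sgn:\Gamma\to\{-1,0,1\}$ which vanishes only at $0$ and satisfies $\sgn(-w)=-\sgn(w)$. If $B=B(u)$ is not a leaf, then for $\varepsilon\in\{0,1\}$ let
$$
w_\varepsilon(u)=\big(u(t_{B^\varepsilon}^{\,r})\bmod \Z\big)_{r=1}^{D}\in\Gamma\;,
$$
and color $u$ by $(\sgn w_0(u),\sgn w_1(u))$. If $B(u)=b+5^n\Z$ is a leaf, color $u$ by $(\sigma,0)$, where $\sigma$ is the sign of the first nonzero coordinate of $u-\delta_b$, and $\sigma=0$ if $u=\delta_b$.

Consider a flat edge, with $a$, $B$ and $\alpha$ as above. If $B$ is not a leaf, then $\delta_a$ is integral on $B^\alpha$ and $u$ is not, so $w_\alpha(v)=-w_\alpha(u)\neq 0$. If $B=b+5^n\Z$ is a leaf, then $a=b$ and $v-\delta_b=-(u-\delta_b)\neq0$. In both cases $u$ and $v$ get different colors.
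\end{proof}

The arcs are handled by the next lemma, which is the heart of the proof.

\begin{lemma}\label{lem:paths}
Suppose that $u_0\to u_1\to\cdots\to u_j$ and $u'_0\to u'_1\to\cdots\to u'_j$, where $u_0=u'_0$. Then $B(u_s)=B(u'_s)$ for every $0\leq s\leq j-1$.
\end{lemma}

\begin{proof}
For $0\leq s\leq j-1$ write $B_s=B(u_s)$ and $u_s+u_{s+1}=2\delta_{a_s}$, and define $\alpha_s$ by $a_s\in B_s^{\alpha_s}$. Define $B'_s$, $a'_s$ and $\alpha'_s$ in the same way. We prove by induction on $s$ that $(B_s,\alpha_s)=(B'_s,\alpha'_s)$. Assume this holds for all $r<s$, and let
$$
g(t)=\prod_{r<s}(t-a_r)(t-a'_r)\;,
$$
so that $g=1$ when $s=0$. Both $g$ and $tg$ have degree at most $2s+1\leq D$. If $f$ is either of them, then $u_r(f)+u_{r+1}(f)=2f(a_r)=0$ for every $r<s$, and similarly along the second path. Therefore
\begin{equation}\label{eq:equal}
u_s(f)=(-1)^su_0(f)=u'_s(f)\qquad\text{for } f\in\{g,tg\}\;.
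\end{equation}
We will show that the pair $(B_s,\alpha_s)$ can be read off from these two numbers.

Let $r<s$. By the induction hypothesis and (\ref{eq:arc}), both $a_r$ and $a'_r$ lie in $B_r^{\alpha_r}$, while both $B_s$ and $B'_s$ are contained in $B_r^{1-\alpha_r}$. Hence no root of $g$ lies in $B_s$ or in $B'_s$.

Let $R$ be the ring of rationals whose denominator is coprime to $5$. Write $B_s=b+5^i\Z$ and $T=t_{B_s}$, so that $t=b+5^iT$. If $a$ is a root of $g$ then $5^i$ does not divide $b-a$, and so
$$
t-a=(b-a)(1+\lambda T)\qquad\text{with}\qquad\lambda=\frac{5^i}{b-a}\in 5R\;.
$$
Multiplying over the roots, we get $g=\kappa\,(1+5P(T))$ for some nonzero rational $\kappa$ and some polynomial $P$ of degree at most $2s$ with coefficients in $R$. As $u_s$ is integral on $B_s$, it follows from this and (\ref{eq:digit}) that
$$
u_s(g)\in\kappa\,(1+5R)\qquad\text{and}\qquad u_s(Tg)\in\kappa\,(3\alpha_s-1+5R)\;.
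$$
In particular $u_s(g)\neq0$, and
$$
\mu:=\frac{u_s(tg)}{u_s(g)}=b+5^i\,\frac{u_s(Tg)}{u_s(g)}\;\in\; b+(3\alpha_s-1)5^i+5^{i+1}R\;.
$$
Consider the $5$-adic expansion of $\mu$. Its digits in positions $0,\ldots,i-1$ are those of $b$, and each of them is $0$ or $1$. Its digit in position $i$ is $4$ if $\alpha_s=0$, and $2$ if $\alpha_s=1$. Thus $i$ is the lowest position in which $\mu$ has a digit other than $0$ or $1$, the digits below it determine $b$, and the digit in position $i$ determines $\alpha_s$.

Since no root of $g$ lies in $B'_s$, the same rule recovers $(B'_s,\alpha'_s)$ from $u'_s(tg)/u'_s(g)$. By (\ref{eq:equal}) this ratio is also $\mu$, which completes the induction.
\end{proof}

We also need the fact that shift graphs have small chromatic number \cite{EH}. We include the short proof, in the form given by Cole and Vishkin \cite{CV}.

\begin{lemma}\label{lem:shift}
For every $m\geq1$, the increasing $m$-tuples from $\{0,\ldots,n\}$ can be colored with at most $12\log^{(m-1)}(n+1)$ colors, so that $(i_0,\ldots,i_{m-1})$ and $(i_1,\ldots,i_m)$ get different colors whenever $i_0<\cdots<i_m$.
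\end{lemma}

\begin{proof}
For $m=1$ give each element its own color. Suppose $c$ is such a coloring of the $m$-tuples with at most $12y$ colors, where $y=\log^{(m-1)}(n+1)$. Encode the colors as binary strings of length $\lceil\log(12y)\rceil$. Color $(i_0,\ldots,i_m)$ by the first position in which $c(i_0,\ldots,i_{m-1})$ and $c(i_1,\ldots,i_m)$ differ, together with the bit of the former string in this position. If $(i_0,\ldots,i_m)$ and $(i_1,\ldots,i_{m+1})$ get the same position, then they get different bits. The number of colors used is at most $2\log y+10\leq 12\max\{1,\log y\}$.
\end{proof}

We can now prove (\ref{eq:chi}). Let $h(u)$ be the largest number of arcs in a directed path starting at $u$. This is finite, since $\ell$ increases along arcs. If $h(u)<j$, color $u$ by $h(u)$. If $h(u)\geq j$, choose a path $u=u_0\to\cdots\to u_j$ and set
$$
\tau(u)=(\ell(u_0),\ldots,\ell(u_{j-1}))\;.
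$$
This is an increasing $j$-tuple, and by Lemma \ref{lem:paths} it does not depend on the choice of the path. Give $u$ the color that Lemma \ref{lem:shift} assigns to $\tau(u)$, using a palette disjoint from $\{0,\ldots,j-1\}$.

Consider an arc $u\to v$, and note that $h(u)>h(v)$. If $h(v)<j$ then $u$ and $v$ clearly get different colors. If $h(v)\geq j$ then there is a path $u=u_0\to u_1\to\cdots\to u_{j+1}$ with $u_1=v$. Writing $i_s=\ell(u_s)$, we have $\tau(u)=(i_0,\ldots,i_{j-1})$ and $\tau(v)=(i_1,\ldots,i_j)$, so the colors again differ. Hence no arc is monochromatic. The product of this coloring and the one from Lemma \ref{lem:flat} is a proper coloring of $G$, which proves (\ref{eq:chi}).

It remains to pass from $\Z^D$ to $[N]$. As in Behrend's construction \cite{Behrend}, we read vectors as sequences of digits. Since every integer has to be colored, we must also deal with carries. Set
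$$
n=\Big\lfloor\frac{\log N}{29j^2}\Big\rfloor\geq1\qquad\text{and}\qquad M=5^{Dn+2}\;.
$$
Then $M$ is odd, and $0\leq 2a^r<M/10$ for all $a\in A$ and $1\leq r\leq D$. Since $D(Dn+2)\leq12j^2n$, we also have $2M^D\leq2^{29j^2n}\leq N$. Every $x\in[M^D]$ can be written uniquely as
$$
x=\frac{M^D+1}{2}+\sum_{r=1}^Du_rM^{r-1}\qquad\text{with } u_r\in\Z \text{ and } |u_r|<M/2\;.
$$
We color $[N]$ using three disjoint palettes.
\begin{enumerate}
\item If $x\leq M^D$ and $|u_r|<M/4$ for all $r$, then $x$ gets the color of $(u_1,\ldots,u_D)$ in the proper coloring of $G$.
\item If $x\leq M^D$ and $r$ is the least index with $|u_r|>M/4$, then the color of $x$ consists of $r$, the sign of $u_r$ and the parity of $u_r$.
\item All $x>M^D$ get one further color.
\end{enumerate}
As $n+1\leq\log N$, the number of colors is at most
$$
9\big(j+12\log^{(j)}N\big)+4D+1\leq17j+108\log^{(j)}N\;.
$$

For $a\in A$ let $m_a=M^D+1+2\sum_{r=1}^Da^rM^{r-1}$. These are $2^n$ distinct even numbers, each at most $2M^D\leq N$, and we claim that all of them are exceptional. Suppose that $x+y=m_a$, where $x\neq y$ have the same color. This color is not the one from the third palette, because $m_a\leq2M^D$. So $x$ and $y$ have digit vectors $u\neq v$, and
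\begin{equation}\label{eq:carry}
\sum_{r=1}^De_rM^{r-1}=0\;,\qquad\text{where } e_r=u_r+v_r-2a^r\;.
\end{equation}

If the color is from the first palette, then $|e_r|<M$ for every $r$, and (\ref{eq:carry}) gives successively $e_1=\cdots=e_D=0$. Thus $u+v=2\delta_a$, so $u$ and $v$ are adjacent in $G$, a contradiction.

Suppose the color is from the second palette, with index $r$. The same reasoning gives $e_1=\cdots=e_{r-1}=0$, so $M$ divides $e_r$. Since $u_r$ and $v_r$ have the same parity and $M$ is odd, $2M$ divides $e_r$. As $|e_r|<2M$, we get $e_r=0$. But $u_r$ and $v_r$ have the same sign, so $|u_r+v_r|>M/2>2a^r$, which is again a contradiction.

The coloring therefore has at least $2^n\geq N^{1/(58j^2)}$ exceptional numbers, and the proof is complete. \qed

\end{document}
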